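# Separated extensions of valued fields: a short proof and a sharp converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blaszczok, Cubides Kovacsics and Kuhlmann proved that an extension of valued fields is vs-defectless if and only if best approximations from finite-dimensional subspaces exist, and that such an extension is linearly disjoint from all immediate extensions. We prove this in three short paragraphs, directly from the definitions. We also show that the last implication can be reversed for all extensions of $K$ exactly when $K$ is henselian and defectless.

## 1. Introduction

Valuations are written additively and have arbitrary rank. We write $vK$ for the value group and $Kv$ for the residue field of $K$. An extension $M|K$ is *immediate* if $vM=vK$ and $Mv=Kv$.

Let $L|K$ be an extension of valued fields. A basis $e_1,\dots,e_n$ of a $K$-subspace of $L$ is a *valuation basis* if
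$$v\Big(\sum_i c_ie_i\Big)=\min_i v(c_ie_i)\qquad\text{for all }c_1,\dots,c_n\in K.$$
Multiplying the $e_i$ by nonzero scalars preserves this property. Consider three conditions.

- **(A)** Every finite-dimensional $K$-subspace of $L$ has a valuation basis. One says that $L|K$ is *separated* [Ba] or *vs-defectless* [BCK].
- **(B)** For every finite-dimensional $K$-subspace $W\subseteq L$ and every $b\in L$, the set $v(b-W)=\{v(b-w):w\in W\}$ has a largest element, possibly $\infty$.
- **(C)** $L$ is linearly disjoint over $K$ from every immediate extension of $K$, in every common valued field extension.

The main theorem of [BCK] (Theorem 3.4 there) is the following.

**Theorem 1.** *For every extension of valued fields, $(A)\Leftrightarrow(B)\Rightarrow(C)$.*

### Previous work

Delon [De] proved $(B)\Rightarrow(A)\Rightarrow(C)$, using the model theory of pairs of valued fields for the second implication. The implication $(A)\Rightarrow(B)$ was proved in [BCK]. Rioux and Leloup obtained it independently, as reported in [BCK] and [Le]; I have not seen those two proofs.

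The proof of $(A)\Rightarrow(B)$ in [BCK] introduces valuation bases over a subspace, proves an exchange lemma for them, and iterates it (Lemmas 2.10 and 2.12–2.14). The proof of $(A)\Rightarrow(C)$ goes through a theory of normalized bases (§2.2).

A shorter route is available from graded linear algebra. There one constructs associated graded spaces, develops dimension over graded fields, and proves that $V$ has a valuation basis exactly when $\dim\operatorname{gr}V=\dim V$ [TW, Corollary 3.6]. In rank one there is also a compact version of the exchange-and-induction argument; see [BB, §2].

The implication $(C)\Rightarrow(A)$ fails for some $L$ if $K$ has a proper immediate algebraic extension [BCK, Proposition 3.5]. It holds for all $L$ if $K$ belongs to an elementary class with the following three properties [BCK, Theorem 4.4]:

- (P1) Each member is existentially closed in its maximal immediate extensions.
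- (P2) The class is closed under maximal immediate extensions.
- (P3) If a member is immediate over a relatively algebraically closed subfield, that subfield is a member.

### What is new

Section 2 proves Theorem 1 with no preliminary lemma and no cited result. The main observation is that an affine hyperplane attains its largest value at one of its intersections with the coordinate axes of a valuation basis. This gives $(A)\Rightarrow(B)$, with an explicit maximizer, without basis exchange, induction or graded spaces.

Using a linear form to find a vector orthogonal to a hyperplane is a classical device over local fields, where compactness supplies the extremum [GI], [We, Chapter II, §1]. Here the valuation basis supplies it, as in the usual computation of a dual norm. The step $(B)\Rightarrow(A)$ is the usual Gram–Schmidt argument. For $(A)\Rightarrow(C)$, a standard perturbation of coefficients replaces normalized bases.

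Section 3, which is not needed for Theorem 1, determines the base fields over which the converse holds. To my knowledge this result is new.

**Theorem 2.** *The implication $(C)\Rightarrow(A)$ holds for every extension of $K$ if and only if $K$ is henselian and defectless.*

On the way we reprove [BCK, Theorem 4.4] without (P2), (P3) or an elementary class.

## 2. Proof of Theorem 1

**$(A)\Rightarrow(B)$.** We may assume $b\notin W$. Let $f$ be the linear form on $W+Kb$ with kernel $W$ and $f(b)=1$, so that $b-W=f^{-1}(1)$. Take a valuation basis $e_1,\dots,e_n$ of $W+Kb$, scaled so that each $f(e_i)$ is $0$ or $1$. Put $I=\{i:e_i\in b-W\}$. If $x=\sum c_ie_i$ lies in $b-W$, then $\sum_{i\in I}c_i=1$, so $v(c_i)\le0$ for some $i\in I$. For this $i$,
$$v(x)\le v(c_ie_i)\le v(e_i).$$
Hence $\max_{i\in I}v(e_i)$ is the largest element of $v(b-W)$.

**$(B)\Rightarrow(A)$.** We use induction on the dimension, starting from the zero space. Write the given space as $W\oplus Kb$, and choose $e\in b-W$ of largest value. For $w\in W$ we have $v(e)\ge v(e+w)$, and hence also $v(w)=v((e+w)-e)\ge v(e+w)$. Therefore
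$$v(e+w)=\min\{v(e),v(w)\}\qquad(w\in W).\tag{1}$$
By scaling, the same holds with $ce$ in place of $e$, for every $c\in K$. So adjoining $e$ to a valuation basis of $W$ gives one of $W\oplus Kb$.

**$(A)\Rightarrow(C)$.** Let $M|K$ be immediate. By (A), it suffices to show that every valuation basis stays linearly independent over $M$. Suppose $\sum m_ie_i=0$ is a nontrivial relation, with the zero terms omitted. Since $vM=vK$ and $Mv=Kv$, there are $c_i\in K^\times$ such that $m_i/c_i$ has residue $1$, that is, $v(c_i-m_i)>v(c_i)$. Then
$$v\Big(\sum c_ie_i\Big)=v\Big(\sum(c_i-m_i)e_i\Big)>\min_i v(c_ie_i),$$
a contradiction. ∎

The first two paragraphs use only the $K$-vector space structure of $L$. They therefore also apply to the abstract valued vector spaces in the appendix of [BCK].

## 3. The converse

Call a finite-dimensional $K$-space *split* if it has a valuation basis over $K$. Call $w\in W$ a *best approximation* to $b$ if $v(b-w)=\max v(b-W)$. The first paragraph of Section 2 shows that a best approximation exists whenever $W+Kb$ is split.

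We write $F^a$ for the algebraic closure of $F$. Given $L|K$, we extend $v$ to $L^a$ and take $K^a\subseteq L^a$.

### 3.1. Classical facts

**(F1)** The value group of $F^a$ is the divisible hull of $vF$, and any two extensions of $v$ to $F^a$ are conjugate. For any extension $F'|F$, the rational rank of $vF'/vF$ is at most the transcendence degree [EP, Chapter 3].

**(F2)** $K$ is henselian and defectless exactly when
$$[E:K]=(vE:vK)[Ev:Kv]$$
for every finite extension of valued fields $E|K$. This equality holds if and only if $E$ is split.

To see the last assertion, lift a set of representatives of $vE/vK$ and a basis of $Ev|Kv$ to $E$. The products of the lifts form a valuation basis of their span [EP, Lemma 3.2.2]. This gives "$\ge$", and shows that equality makes $E$ split.

Conversely, suppose $E$ has a valuation basis, and consider the members whose values lie in a given coset of $vK$. Scale them to have equal values and divide by one of them. The resulting residues are $Kv$-linearly independent. So each coset accounts for at most $[Ev:Kv]$ members, which gives "$\le$".

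**(F3)** Every valued field has a maximal immediate extension $M$ [Kr], and every pseudo-Cauchy sequence in $M$ has a pseudo-limit in $M$ [Ka, Theorem 4].

Call a coset of a submodule of $M$ over its valuation ring a *ball*. Then every chain of balls has a common point. Indeed, if the chain has no smallest member, choose a strictly decreasing coinitial transfinite sequence $(B_\alpha)$ in it, and points $x_\alpha\in B_\alpha\setminus B_{\alpha+1}$. These points form a pseudo-Cauchy sequence. A pseudo-limit $x$ satisfies $v(x-x_\alpha)=v(x_{\alpha+1}-x_\alpha)$, so it lies in every $B_\alpha$.

**(F4)** If a valued field $k$ is existentially closed in $N$, then $N$ embeds over $k$ in an ultrapower of $k$. (Realize each finite part of the diagram of $N$ in $k$, and apply Łoś's theorem.) By Robinson's model completeness theorem [Ro], an algebraically closed, nontrivially valued field is existentially closed in all its valued field extensions.

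### 3.2. Three lemmas

The first lemma is well known [De, Lemma 5]. The linear form of Section 2 gives a quick proof.

**Lemma 3.** *Every subspace of a split space is split.*

*Proof.* It suffices to treat a hyperplane $\ker f$. Scale a valuation basis so that each $f(e_i)$ is $0$ or $1$. Number it so that $e_1$ has the largest value among the members with $f(e_i)=1$. Then $v(f(e_i)e_1)\ge v(e_i)$ for all $i$.

The vectors $g_i=e_i-f(e_i)e_1$, for $i\ge2$, form a basis of $\ker f$. Expanding in the $e_i$ gives
$$v\Big(\sum_{i\ge2}c_ig_i\Big)=\min_{i\ge2}v(c_ie_i),$$
since the $e_1$-term has at least this value. In particular $v(g_i)=v(e_i)$, so the $g_i$ form a valuation basis. ∎

**Lemma 4.** *Suppose $L|K$ satisfies (C). Let $M$ be an immediate extension of $K$ inside a valued field $\Omega\supseteq L^a$. Then the compositum $L^aM$ has value group $vL^a$.*

*Proof.* We may assume that $\Omega$ is algebraically closed. Put $\Gamma=vL^a$. As $\Gamma$ is divisible, it suffices to prove $v(LM)\subseteq\Gamma$.

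Suppose this fails. Adjoining finitely many elements of $M$ one at a time, we find a field $K\subseteq F\subseteq M$ and an $x\in M$ such that
$$v(LF)\subseteq\Gamma,\qquad v(LF(x))\not\subseteq\Gamma.$$
The field $N=(LF)^a$ has value group $\Gamma$, so $x\notin N$. Factoring polynomials over $N$, we find $a\in N$ with $v(x-a)\notin\Gamma$.

Let $c\in F^a$. Then $v(x-c)\in vM^a=vK^a\subseteq\Gamma$, and $v(a-c)\in\Gamma\cup\{\infty\}$. Thus $v(x-a)$ differs from both. The least of these three values occurs at least twice, so $v(x-a)>v(x-c)$. In other words, $(a-c)/(x-c)$ has residue $1$.

In particular $a\notin F^a$. Factoring over $F^a$ also shows that $g(a)/g(x)$ has residue $1$ for every nonzero $g\in F(X)$. Since $F(x)|K$ is immediate, so is $F(a)|K$.

By (C), $F(a)$ is linearly disjoint from $L$ over $K$. By the tower property [La, VIII, Proposition 3.1], it is linearly disjoint from $LF$ over $F$. This is impossible, since $a$ is transcendental over $F$ and algebraic over $LF$. ∎

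The next proof uses the standard coordinatewise argument for maximal fields. The idea of placing $M$ in an elementary extension comes from the proof of [BCK, Theorem 4.4].

**Lemma 5.** *Suppose $L|K$ satisfies (C). Let $K\subseteq k\subseteq K^a$ be a field such that some maximal immediate extension $M$ of $K$ embeds over $K$ in an ultrapower $k^*$. Then for every split $W\subseteq L^a$ and every $b\in L^a$, there is a $b'$ in the $k$-span of $W$ with*
$$v(b-b')\ge v(b-w)\qquad\text{for all }w\in W.\tag{2}$$

*Proof.* Work in the ultrapower of $L^a$ by the same ultrafilter. It contains both $L^a$ and $M\subseteq k^*$. Let $e_1,\dots,e_n$ be a valuation basis of $W$. For $w=\sum c_i(w)e_i\in W$, consider the balls
$$B_i(w)=\{m\in M: v((m-c_i(w))e_i)\ge v(b-w)\}.$$
If $v(b-w')\ge v(b-w)$, then
$$v\big((c_i(w')-c_i(w))e_i\big)\ge v(w'-w)\ge v(b-w),$$
so $B_i(w')\subseteq B_i(w)$. By (F3), for each $i$ there is an $m_i$ lying in all the $B_i(w)$.

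Put $z=\sum m_ie_i$. For every $w\in W$ we have $v(z-w)\ge v(b-w)$, and therefore $v(b-z)\ge v(b-w)$.

By Lemma 4, $v(b-z)=v(d)$ for some $d\in L^a$, possibly $d=0$. Represent each $m_i$ by a family $(m_{ij})_j$ in $k$. By Łoś's theorem, $v(b-\sum_i m_{ij}e_i)=v(d)$ for some index $j$. Take $b'=\sum_i m_{ij}e_i$. ∎

The case $k=K$ already strengthens [BCK, Theorem 4.4].

**Corollary 6.** *If $K$ is existentially closed in one of its maximal immediate extensions, then $(C)\Rightarrow(A)$ for every $L|K$.*

*Proof.* Assume (C). By (F4), Lemma 5 applies with $k=K$. So every $b\in L$ has a best approximation in every split $W\subseteq L$. This is all that the induction proving $(B)\Rightarrow(A)$ requires. ∎

### 3.3. Proof of Theorem 2

**Sufficiency.** Let $K$ be henselian and defectless, and let $L|K$ satisfy (C). Let $M$ be a maximal immediate extension of $K$.

Lemma 5 applies with $k=K^a$. Indeed, if $v$ is trivial on $K$, then $M=K$. Otherwise, by (F1) and (F4), $M^a$ embeds over $K$ in an ultrapower of $K^a$.

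We prove the following statement, which implies (A), by induction on $\dim_{K^a}U$:

> If $U\subseteq L^a$ is a finite-dimensional $K^a$-space, then every finite-dimensional $K$-subspace $V\subseteq U$ is split.

The case $U=0$ is clear. Otherwise write $U=U_0\oplus K^ab$, and choose a basis $u_1,\dots,u_r$ of $U_0$. The coordinates of a $K$-basis of $V$ with respect to $u_1,\dots,u_r,b$ generate a finite extension $E$ of $K$. Thus
$$V\subseteq W\oplus Eb,\qquad\text{where } W=Eu_1+\dots+Eu_r.$$

By induction, $W$ is split. Lemma 5 gives $b'\in U_0$ satisfying (2). By induction again, $W+Kb'$ is split, so $b'$ has a best approximation $w_0\in W$. For every $w\in W$, (2) gives
$$v(b'-w_0)\ge v(b'-w)\ge v(b-w),$$
and hence
$$v(b-w_0)\ge\min\{v(b-b'),v(b'-w_0)\}\ge v(b-w).$$
So $e=b-w_0$ has the largest value in $b-W$, and (1) holds. Since $W$ is an $E$-space, scaling (1) yields
$$v(ce+w)=\min\{v(ce),v(w)\}\qquad(c\in E,\ w\in W).$$

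By (F2), $E$ is split, and hence so is $Ee$. Valuation bases of $W$ and $Ee$ together form a valuation basis of $W\oplus Ee=W\oplus Eb$. By Lemma 3, $V$ is split.

**Necessity.** We use a several-variable version of the construction in [BCK, Proposition 3.5]. Suppose $K$ is not both henselian and defectless. By (F2), some finite extension $E$ is not split. Let $u_1,\dots,u_n$ be a $K$-basis of $E$.

Give the rational function field $E(t_1,\dots,t_n)$ the monomial valuation with lexicographically ordered value group $\mathbb Z^n\times vE$, where $v(t_i)$ is the $i$-th unit vector. In particular $v(t_i)>vE$. Put
$$x_i=u_i+t_i,\qquad L=K(x_1,\dots,x_n).$$
Then $v(\sum c_ix_i)=v(\sum c_iu_i)$ for all $c_i\in K$. So the span of the $x_i$ is isomorphic to $E$ as a valued $K$-space, and (A) fails.

The field $E(t_1,\dots,t_n)=LE$ is algebraic over $L$, so $vL/vK$ has rational rank $n$. Let $M|K$ be immediate, inside a common valued extension with $L$. Since $vM=vK$, the group $v(M(x_1,\dots,x_n))/vM$ has rational rank at least $n$. By (F1), the $x_i$ are algebraically independent over $M$. Hence $L$ and $M$ are linearly disjoint over $K$, and (C) holds. ∎
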